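\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}

\begin{document}

\title{Polars of filters and a short proof of Mynard's product theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Both directions of Mynard's Main Product Theorem for compact filters are deduced, in full generality, from one elementary rule for transposing an inclusion between sets of filters.
\end{abstract}

\maketitle

\section{Introduction}

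We follow the terminology of F. Mynard \cite{products}, \cite{relations}, and recall everything that we use. Two filters on a set \emph{mesh}, written $\cF\#\cG$, when no member of one is disjoint from a member of the other. Our spaces are convergence spaces (\footnote{We write $\cF\geq\cG$ for $\cF\supset\cG$, and $\cF\wedge\cG$ for $\cF\cap\cG$. In a \emph{convergence space}, the principal filter $\{x\}^{\uparrow}$ converges to $x$, and $\cF\wedge\cG$ converges to $x$ if and only if both $\cF$ and $\cG$ do. In a product, the filters converging to $(x,y)$ are those finer than some $\mathcal{U}\times\mathcal{V}$ with $\mathcal{U}\to x$ and $\mathcal{V}\to y$. The degenerate filter is allowed: it belongs to every class of filters and meshes with no filter.}), and a point is \emph{adherent} to $\cF$ if it is a limit of some filter meshing with $\cF$. For a class $\mathbb{D}$ of filters, $\cF$ is $\mathbb{D}$-\emph{compact at} a set $A$ if each $\mathbb{D}$-filter meshing with $\cF$ has an adherent point in $A$. The classes of all filters and of principal filters are $\mathbb{F}$ and $\mathbb{F}_1$, and \emph{compact} means $\mathbb{F}$-compact.

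The Main Product Theorem \cite[Theorem 26]{products} extends a result of Jordan, Labuda and Mynard \cite{JLM}. It yields product theorems for variants of compactness, of Fr\'echetness, and of perfect and quotient maps. The only proof of the full statement known to us is the original one. It passes five times from one factor to the other, twice inside a separate lemma, and extracts an auxiliary filter each time. For the converse, it builds two spaces out of a filter witnessing the failure of the condition and a chosen family of further witnesses.

We obtain the theorem from the analogue of a familiar fact of linear algebra: if an operator maps $S$ into $T$, then its transpose maps the annihilator of $T$ into that of $S$. The compactness conditions of the theorem are iterated annihilators, or \emph{polars}. The direct implication then comes down to transposing two inclusions, and the converse to transposing a third. No witnesses are selected, and one argument proves both converse implications, with test spaces that do not depend on the filter being tested.

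Several ingredients are not new. The identity (\ref{eq:mesh}) drives the proof in \cite{products} as well, and Lemma \ref{lem:transpose} performs the passage between factors made there, for a whole set of filters at once. Testing against a diagonal after turning filters into limit points is the Kuratowski--Mr\'owka device, also used in \cite{products}. We place these points outside the given space, as in \cite{MT}. Iterated polars were applied to product problems by Jordan and Mynard \cite{JM}, for other relations between filters, such as those describing Fr\'echetness and tightness. Here we use the single relation of not meshing and let the class of filters change from one polar to the next.

\section{Characterization of $\mathbb{D}$-compact filters in terms of polars}

Let $\bS$ be a set of filters on $X$ and let $\mathbb{E}$ be a class of filters. The $\mathbb{E}$-\emph{polar} of $\bS$ is
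\begin{equation*}
\bS^{\mathbb{E}}=\{\mathcal{E}\in\mathbb{E}(X):\mathcal{E}\text{ meshes with no member of }\bS\}.
\end{equation*}
We abbreviate $(\bS^{\mathbb{E}})^{\mathbb{L}}$ to $\bS^{\mathbb{EL}}$, and so on. By contraposition, for an $\mathbb{L}$-filter $\cF$,
\begin{equation}\label{eq:bipolar}
\cF\in\bS^{\mathbb{EL}}\iff\text{each $\mathbb{E}$-filter meshing with $\cF$ meshes with a member of $\bS$}.
\end{equation}

For subsets $A$ and $B$ of spaces $X$ and $Y$, we always write $\bA$ and $\bB$ for the sets of filters that converge to some point of $A$ and of $B$, respectively. Thus $\bA^{\mathbb{M}}$ consists of the $\mathbb{M}$-filters with no adherent point in $A$, and (\ref{eq:bipolar}) gives
\begin{equation}\label{eq:compact}
\bA^{\mathbb{MD}}=\{\cF\in\mathbb{D}(X):\cF\text{ is $\mathbb{M}$-compact at }A\}.
\end{equation}

The members of a filter $\cH$ on $X\times Y$ are relations, and their inverses form a filter $\cH^{-}$ on $Y\times X$. If $\cF$ is a filter on $X$, the images $HF$, with $H\in\cH$ and $F\in\cF$, generate a filter $\cH(\cF)$ on $Y$. Since $H$ meets $F\times G$ exactly when $HF$ meets $G$,
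\begin{equation}\label{eq:mesh}
\cH\#(\cF\times\cG)\iff\cH(\cF)\#\cG\iff\cF\#\cH^{-}(\cG).
\end{equation}
In particular, writing $\cH(\bS)=\{\cH(\mathcal{S}):\mathcal{S}\in\bS\}$, we have
\begin{equation}\label{eq:adh}
\cH\text{ has no adherent point in }A\times B\iff\cH(\bA)\subset\bB^{\mathbb{F}}.
\end{equation}

\begin{lemma}[Transposition]\label{lem:transpose}
Let $\bS$ and $\bT$ be sets of filters on $X$ and $Y$. If $\cH^{-}$ sends $\mathbb{E}$-filters to $\mathbb{E}$-filters, then
\begin{equation*}
\cH(\bS)\subset\bT\Longrightarrow\cH^{-}(\bT^{\mathbb{E}})\subset\bS^{\mathbb{E}}.
\end{equation*}
\end{lemma}

\begin{proof}
If $\mathcal{E}\in\bT^{\mathbb{E}}$ and $\mathcal{S}\in\bS$, then $\mathcal{E}$ does not mesh with $\cH(\mathcal{S})$. By (\ref{eq:mesh}), the $\mathbb{E}$-filter $\cH^{-}(\mathcal{E})$ does not mesh with $\mathcal{S}$.
\end{proof}

A class $\mathbb{E}$ is $\mathbb{D}$-\emph{composable} if every $\mathbb{D}$-filter on a product sends $\mathbb{E}$-filters to $\mathbb{E}$-filters, and $\mathbb{D}$ is \emph{composable} if this holds for $\mathbb{E}=\mathbb{D}$. A composable class $\mathbb{D}\supset\mathbb{F}_1$ is stable under images by relations, so it contains $\cH^{-}$ along with $\cH$. Hence Lemma \ref{lem:transpose} applies to both $\cH$ and $\cH^{-}$ whenever $\cH\in\mathbb{D}$ and $\mathbb{E}$ is $\mathbb{D}$-composable. Such a class $\mathbb{D}$ is also stable under finite infima (\footnote{Let $\cF,\cG\in\mathbb{D}(X)$ be nondegenerate and let $\Delta$ be the diagonal of $X$. The image $\cH$ of $\cG$ under the relation $x\mapsto\Delta\cup(X\times\{x\})$ is a $\mathbb{D}$-filter with base $\{\Delta\cup(X\times G):G\in\cG\}$, and $\cH(\cF)=\cF\wedge\cG$. For $\cG=\{x\}^{\uparrow}$ this argument is in \cite{JM}.}), a fact needed only to check that our test spaces are of the required kind.

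\section{Products of $\mathbb{D}$-compact filters}

\subsection{Compactly meshable filters}

Following \cite{products}, we say that $\cF$ is $\mathbb{M}$-\emph{compactly} $(\mathbb{J}/\mathbb{D})_{\#}$ \emph{at} $A$ if each $\mathbb{J}$-filter meshing with $\cF$ meshes with some $\mathbb{D}$-filter that is $\mathbb{M}$-compact at $A$. The prefix is dropped when $\mathbb{M}=\mathbb{F}$. By (\ref{eq:bipolar}) and (\ref{eq:compact}), for any four classes,
\begin{equation}\label{eq:meshable}
\bA^{\mathbb{MDJK}}=\{\cF\in\mathbb{K}(X):\cF\text{ is $\mathbb{M}$-compactly $(\mathbb{J}/\mathbb{D})_{\#}$ at }A\}.
\end{equation}

The theorem involves a few more terms from \cite{products} and \cite{relations}. A filter $\cG$ belongs to $(\mathbb{K}/\mathbb{J})_{\#\geq}$ if each $\mathbb{K}$-filter meshing with $\cG$ meshes with some $\mathbb{J}$-filter finer than $\cG$. A space is $(\mathbb{D}/\mathbb{M})$-\emph{accessible} if each adherent point of a $\mathbb{D}$-filter is a limit of an $\mathbb{M}$-filter meshing with it. It is $\mathbb{M}$-\emph{based} if each filter converging to a point is finer than an $\mathbb{M}$-filter converging to that point. Finally, $\mathbb{D}\times\mathbb{M}$ is the class of products of a $\mathbb{D}$-filter and an $\mathbb{M}$-filter.

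\subsection{Main Product Theorem}

\begin{theorem}[Mynard \cite{products}]\label{th:main}
Suppose that the classes $\mathbb{D}$ and $\mathbb{M}$ are composable and contain $\mathbb{F}_1$, and that the classes $\mathbb{J}$ and $\mathbb{K}$ are $\mathbb{D}$-composable. For a convergence space $X$, a set $A\subset X$ and a filter $\cF\in\mathbb{K}(X)$, the following are equivalent:
\begin{enumerate}
\item $\cF$ is $\mathbb{M}$-compactly $(\mathbb{J}/\mathbb{D})_{\#}$ at $A$;

\item $\cF\times\cG$ is $\mathbb{M}$-compactly $(\mathbb{D}/\mathbb{D}\times\mathbb{M})_{\#}$ at $A\times B$ whenever $Y$ is a convergence space and $\cG\in(\mathbb{K}/\mathbb{J})_{\#\geq}$ is compactly $(\mathbb{D}/\mathbb{M})_{\#}$ at $B\subset Y$;

\item $\cF\times\cG$ is $(\mathbb{D}\cap\mathbb{M})$-compact at $A\times B$ whenever $Y$ is $(\mathbb{D}/\mathbb{M})$-accessible and $\cG\in\mathbb{J}(Y)$ is $\mathbb{D}$-compact at $B\subset Y$;

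\item $\cF\times\cG$ is $\mathbb{F}_1$-compact at $A\times\{y\}$ whenever $Y$ is an $\mathbb{M}$-based convergence space and $\cG\in\mathbb{J}(Y)$ is $\mathbb{D}$-compact at $\{y\}\subset Y$;

\item $\cF\times\cG$ is $\mathbb{F}_1$-compact at $A\times B$ whenever $Y$ is an $\mathbb{M}$-based topological space, not necessarily Hausdorff, and $\cG\in\mathbb{J}(Y)$ is $\mathbb{D}$-compact at $B\subset Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1\Longrightarrow 2)$. Let
\begin{equation*}
\bP=\{\mathcal{C}\times\mathcal{M}:\mathcal{C}\in\bA^{\mathbb{MD}},\ \mathcal{M}\in\bB^{\mathbb{FM}}\}\subset\mathbb{D}\times\mathbb{M}.
\end{equation*}
If an $\mathbb{M}$-filter $\cH$ has no adherent point in $A\times B$, transposing (\ref{eq:adh}) gives $\cH^{-}(\bB^{\mathbb{FM}})\subset\bA^{\mathbb{M}}$, so by (\ref{eq:mesh}) $\cH$ meshes with no member of $\bP$. Thus the members of $\bP$ are $\mathbb{M}$-compact at $A\times B$, and it remains to see that no $\cH\in\bP^{\mathbb{D}}$ meshes with $\cF\times\cG$.

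For such an $\cH$, (\ref{eq:mesh}) and composability give $\cH(\bA^{\mathbb{MD}})\subset\bB^{\mathbb{FMD}}$. Transposing twice,
\begin{equation*}
\cH(\bA^{\mathbb{MDJK}})\subset\bB^{\mathbb{FMDJK}}.
\end{equation*}
By (\ref{eq:meshable}), $\cF\in\bA^{\mathbb{MDJK}}$ and $\cG\in\bB^{\mathbb{FMDF}}$. Every $\mathbb{J}$-filter finer than $\cG$ therefore lies in $\bB^{\mathbb{FMDJ}}$, and so does not mesh with the $\mathbb{K}$-filter $\cH(\cF)$. As $\cG\in(\mathbb{K}/\mathbb{J})_{\#\geq}$, neither does $\cG$. Hence $\cH$ does not mesh with $\cF\times\cG$.

$(2\Longrightarrow 3)$. A $\mathbb{J}$-filter belongs to $(\mathbb{K}/\mathbb{J})_{\#\geq}$. Since a filter is compact at each of its limits, accessibility makes the filter $\cG$ of (3) compactly $(\mathbb{D}/\mathbb{M})_{\#}$ at $B$. By (2), a $(\mathbb{D}\cap\mathbb{M})$-filter meshing with $\cF\times\cG$ meshes with a filter that is $\mathbb{M}$-compact at $A\times B$, so it has an adherent point there.

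$(3\Longrightarrow 4)$ and $(3\Longrightarrow 5)$ hold because $\mathbb{M}$-based spaces are $(\mathbb{D}/\mathbb{M})$-accessible and principal filters lie in $\mathbb{D}\cap\mathbb{M}$.

$(4\Longrightarrow 1)$ and $(5\Longrightarrow 1)$. We give a new limit to every member of $\bA^{\mathbb{M}}$. Let $q$ be a map from $\bA^{\mathbb{M}}$ onto a set $B$ disjoint from $X$, constant in case (4) and bijective in case (5). Let $Y=X\cup B$, and let $\Delta$ be the principal filter of $\{(x,x):x\in X\}$ on $X\times Y$. Make the points of $X$ isolated in $Y$, and for $b\in B$ put
\begin{equation*}
\mathcal{V}\to b\iff\mathcal{V}\geq\Delta(\cN)\wedge\{b\}^{\uparrow}\text{ for some }\cN\in q^{-1}(b).
\end{equation*}
The set $\bA^{\mathbb{M}}$ contains the degenerate filter and, like $\mathbb{M}$, is stable under finite infima. Hence $Y$ is an $\mathbb{M}$-based convergence space. In case (4), $B$ is a singleton. In case (5), $Y$ is topological, since the sets $N\cup\{q(\cN)\}$ with $N\in\cN$ are open.

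If $\mathcal{V}\in\bB$, its trace $\Delta^{-}(\mathcal{V})$ on $X$ is finer than a member of $\bA^{\mathbb{M}}$, so it meshes with no member of $\bA$. By (\ref{eq:mesh}), $\Delta$ has no adherent point in $A\times B$. On the other hand, $\Delta(\bA^{\mathbb{M}})\subset\bB$ by construction, and $\Delta\in\mathbb{D}$. Transposing twice,
\begin{equation*}
\Delta(\bA^{\mathbb{MDJ}})\subset\bB^{\mathbb{DJ}}.
\end{equation*}
So for each $\cJ\in\bA^{\mathbb{MDJ}}$, the filter $\Delta(\cJ)$ is, by (\ref{eq:compact}), a $\mathbb{J}$-filter that is $\mathbb{D}$-compact at $B$. By hypothesis $\cF\times\Delta(\cJ)$ is $\mathbb{F}_1$-compact at $A\times B$, so it does not mesh with $\Delta$. That is, $\cF$ does not mesh with $\cJ$. Hence $\cF\in\bA^{\mathbb{MDJK}}$, which is (1).
\end{proof}

\section{Further applications}

The two spaces just constructed depend only on $X$, $A$ and $\mathbb{M}$. Taking $\mathbb{K}=\mathbb{F}$, we have therefore proved slightly more than the theorem asserts.

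\begin{corollary}
Let $A\subset X$ and let $\mathbb{M}\supset\mathbb{F}_1$ be composable. There are an $\mathbb{M}$-based topological space $Y$ and a set $B\subset Y$ such that, for all $\mathbb{D}$ and $\mathbb{J}$ as in Theorem \ref{th:main} and every filter $\cF$ on $X$, the following are equivalent:
\begin{enumerate}
\item $\cF$ is $\mathbb{M}$-compactly $(\mathbb{J}/\mathbb{D})_{\#}$ at $A$;
\item $\cF\times\cG$ is $\mathbb{F}_1$-compact at $A\times B$ whenever $\cG\in\mathbb{J}(Y)$ is $\mathbb{D}$-compact at $B$.
\end{enumerate}
If $Y$ is only required to be an $\mathbb{M}$-based convergence space, $B$ can be taken to be a singleton.
\end{corollary}

The proof also contains the other product theorem of \cite{products}, the Kuratowski--Mr\'owka theorem for filters. Call a topological space \emph{atomic} if all its points, with at most one exception, are isolated.

\begin{corollary}[{compare \cite[Theorem 1]{products}}]
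Let $\mathbb{M}\supset\mathbb{F}_1$ be composable. For a filter $\cF$ on $X$ and $A\subset X$, the following are equivalent:
\begin{enumerate}
\item $\cF$ is $\mathbb{M}$-compact at $A$;
\item $\cF\times\cG$ is $\mathbb{M}$-compact at $A\times B$ whenever $Y$ is a convergence space and $\cG\in\mathbb{M}(Y)$ is compact at $B\subset Y$;
\item $\cF\times\cG$ is $\mathbb{F}_1$-compact at $A\times\{y\}$ whenever $\cG\to y$ in an $\mathbb{M}$-based atomic topological space.
\end{enumerate}
\end{corollary}

\begin{proof}
$(1\Longrightarrow 2)$ is the $\mathbb{M}$-compactness of the members of $\bP$, for $\mathbb{D}=\mathbb{F}$.

$(2\Longrightarrow 3)$. Apply (2) to the neighborhood filter of $y$, which is coarser than $\cG$.

$(3\Longrightarrow 1)$. For $\cN\in\bA^{\mathbb{M}}$, the subspace $X\cup\{q(\cN)\}$ of the topological test space is atomic and $\mathbb{M}$-based, and $\Delta(\cN)\to q(\cN)$. Since $\Delta$ has no adherent point in $A\times\{q(\cN)\}$, it does not mesh with $\cF\times\Delta(\cN)$. So $\cF$ does not mesh with $\cN$.
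\end{proof}

\end{document}
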